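# Exactness of Bogoliubov linearizations from the Hahn–Banach theorem alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bru, de Siqueira Pedra and Lopes proved that a large class of nonlinear variational problems on compact convex sets reduces exactly to a max–min problem over linearized ones, and that the maximizers are the self-consistent linear equilibrium states. We give a short proof of their full theorem under weaker hypotheses. The key observation is that their growth condition forces the nonlinearities to be continuous, even on incomplete normed spaces. The theorem then follows from one algebraic sandwich lemma and two identities. The proof uses no minimax theorem and no weak\* topology.

## 1. The theorem

Throughout:

- $K$ is a convex set with a compact Hausdorff topology;
- $f:K\to[-\infty,\infty)$ is concave, upper semicontinuous and not identically $-\infty$;
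- $X_\pm$ are real normed spaces, not necessarily complete;
- $\tau_\pm:K\to X_\pm$ are continuous and affine;
- $g_\pm:X_\pm\to\mathbb R$ are convex and lower semicontinuous.

For a function $g:X\to\mathbb R$ on a normed space with continuous dual $X^*$, put
$$g^*(w)=\sup_{x\in X}\{w(x)-g(x)\},\qquad \partial g(x)=\{w\in X^*: g(x')\ge g(x)+w(x'-x)\text{ for all }x'\}.$$
Directly from these definitions,
$$g(x)+g^*(w)-w(x)\ge0,\quad\text{with equality if and only if } w\in\partial g(x).\tag{1}$$

Our only further hypothesis is
$$g_\pm^*(w)\to+\infty\quad\text{as }\|w\|\to\infty.\tag{C}$$

Let $Y=\{y\in X_+^*:g_+^*(y)<\infty\}$. For $y\in Y$ and $z\in X_-^*$, define the nonlinear functional, its *Bogoliubov linearization*, and the approximating pressure:
$$\begin{aligned}
F&=f-g_-\circ\tau_-+g_+\circ\tau_+,\\
G_{y,z}&=f-z\circ\tau_-+y\circ\tau_+,\\
P(y,z)&=\sup_K G_{y,z}+g_-^*(z)-g_+^*(y)\in(-\infty,\infty].
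\end{aligned}$$
Put $P^\flat(y)=\inf_zP(y,z)$ and
$$M_F=\operatorname*{argmax}_K F,\qquad M^\flat=\operatorname*{argmax}_Y P^\flat,\qquad M^\flat(y)=\operatorname*{argmin}_{X_-^*}P(y,\cdot).$$
Let $E_F$ be the set of limits of nets $(\mu_j)$ in $K$ with $F(\mu_j)\to\sup F$. The set of *self-consistent equilibrium states* of $G_{y,z}$ is
$$E^{\rm sc}(y,z)=\Big\{\nu\in\operatorname*{argmax}_K G_{y,z}:\ z\in\partial g_-(\tau_-\nu)\Big\}.$$

**Theorem.** *Assume (C). Then $g_\pm$ are continuous, $F$ is upper semicontinuous, and the following hold.*

**(i)** *We have*
$$\max_K F=\max_{y\in Y}\ \min_{z\in X_-^*}P(y,z)\in\mathbb R,$$
*and all these extrema are attained.*

**(ii)** *For $y\in Y$ and $z\in M^\flat(y)$, the set $E^{\rm sc}(y,z)$ is nonempty, convex, compact and independent of $z$. Call it $E^{\rm sc}(y)$. If $y\in M^\flat$, then $y\in\partial g_+(\tau_+\nu)$ for every $\nu\in E^{\rm sc}(y)$.*

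**(iii)** *The set $M_F$ is compact, and*
$$E_F=M_F=\bigcup_{y\in M^\flat}E^{\rm sc}(y).$$
*If $g_+$ is Gateaux differentiable, the union is disjoint.*

**(iv)** *If $f$ is affine and $G_{y,z}$ has a unique maximizer whenever $y\in M^\flat$ and $z\in M^\flat(y)$, then $M_F$ consists of extreme points of $K$.*

This contains the central result of Bru, de Siqueira Pedra and Lopes [1, Theorem 3.8, "Exactness of Bogoliubov linearizations"]. Their Conditions B1–B3 consist of the standing assumptions above together with:

- $g_\pm^*(w)-\|\tau_\pm\|_\infty\|w\|\to+\infty$ as $\|w\|\to\infty$, which implies (C);
- finiteness of $g_+^*$, that is, $Y=X_+^*$;
- a boundedness condition on $g_+$ and a weak\*-closedness condition on the domain of $g_-^*$, neither of which we use.

## 2. Previous work and what is new

Bru and de Siqueira Pedra [2] proved a result of this kind for lattice fermions with quadratic nonlinearities. Buzzi, Kloeckner and Leplaideur [4] reduced nonlinear equilibrium measures to linear ones for regular nonlinearities depending on finitely many potentials. Shifts on finite alphabets with one convex or concave nonlinearity are treated in [3].

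The general theorem is due to [1], and I know of no other proof of it. That proof confines the dual variables to weak\*-compact balls, establishes weak\* semicontinuity of the various pressures, and applies an infinite-dimensional von Neumann minimax theorem. It then obtains $E_F=M_F$ by a compactness argument in $X_+^*\times K$. It relies on eleven preliminary results (Propositions 3.2, 3.3 and 3.7, Corollary 3.4, and Lemmas 3.17–3.23), as well as the Banach–Alaoglu and biconjugation theorems.

This note contributes the following.

1. **The main apparent obstacle is absent.** In [1], $F$ is described as generally not upper semicontinuous, and $E_F=M_F$ as unexpected. We show that under their hypotheses $F$ is always upper semicontinuous. We can therefore maximize on $K$ first and construct the dual optimizers afterwards, with no compactness in the dual spaces.
2. **The proof has two lemmas, both proved in full.** The only external result is the analytic Hahn–Banach theorem: *a sublinear function $q:X\to\mathbb R$ on a real vector space dominates some linear functional* [7, Theorem 3.2].
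3. **The hypotheses are weaker.** The theorem covers all continuous convex $g_\pm$ (see §5.1). This includes $g_+=0$, which requires a separate discussion in [1].

The proof also avoids a step in [1, Proposition 3.2], where $\{f>-\infty\}$ is asserted to be closed in order to apply the minimax theorem. This set need not be closed, as $f=\log$ on $[0,1]$ shows. We use only its convexity.

The individual ingredients are classical. Lemma 1 is a sandwich theorem of Mazur–Orlicz–König type and an algebraic form of Fenchel–Rockafellar duality [6]. For the technique of an auxiliary sublinear function, see Simons [8]. Lemma 2 is a case of the Moreau–Rockafellar correspondence between continuity and bounded level sets of the conjugate [5]. Handling the convex term by exchanging two suprema is the idea of Toland–Singer duality [9, 10], and is also used in [1].

## 3. Two lemmas

The first lemma involves no topology. We will apply it on a ball, on a single point, and on $\{f>-\infty\}$.

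**Lemma 1.** *Let $X$ be a real vector space and $D$ a nonempty convex set. Let $g:X\to\mathbb R$ be convex, $\tau:D\to X$ affine, and $\varphi:D\to\mathbb R$ concave, with $\varphi\le g\circ\tau$. Then there is an affine $a:X\to\mathbb R$ with $a\le g$ and $\varphi\le a\circ\tau$.*

*Proof.* For $x\in X$, $s>0$ and $\mu\in D$, put
$$Q(x,s,\mu)=s\,[\,g(\tau\mu+x/s)-\varphi(\mu)\,],\qquad q(x)=\inf_{s,\mu}Q(x,s,\mu).$$
Convexity of $g$ and concavity of $\varphi$, with weights $s_i/(s_1+s_2)$, give
$$Q\Big(x_1+x_2,\ s_1+s_2,\ \frac{s_1\mu_1+s_2\mu_2}{s_1+s_2}\Big)\le Q(x_1,s_1,\mu_1)+Q(x_2,s_2,\mu_2).$$
When $x_2=-x_1$ the left side is nonnegative, so fixing $s_2,\mu_2$ shows that $q(x_1)>-\infty$. Thus $q$ is real-valued and subadditive. It is positively homogeneous because $Q(tx,ts,\mu)=tQ(x,s,\mu)$ for $t>0$.

By Hahn–Banach there is a linear $\ell\le q$. The inequality $\ell(x-\tau\mu)\le Q(x-\tau\mu,1,\mu)$ reads
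$$\varphi(\mu)-\ell(\tau\mu)\le g(x)-\ell(x)\qquad(x\in X,\ \mu\in D).$$
Take $a=\ell+\inf_X(g-\ell)$. ∎

Suppose that $X$ is normed and that $a$ is bounded above or below on some ball. Then $a$ is continuous, so $a=w+c$ with $w\in X^*$ and $c\in\mathbb R$. The inequality $a\le g$ says that $c\le-g^*(w)$. In this case, therefore, Lemma 1 yields $w\in X^*$ with
$$g^*(w)<\infty\quad\text{and}\quad\varphi\le w\circ\tau-g^*(w)\ \text{ on }D.\tag{2}$$
In particular, **(2) holds whenever $g$ is continuous**, since then $a\le g$ is bounded above near $0$.

**Lemma 2.** *Let $X$ be a normed space and $g:X\to\mathbb R$ convex and lower semicontinuous. If $g^*(w)\to+\infty$ as $\|w\|\to\infty$, then $g$ is continuous.*

*Proof.* Let $x\in X$ and $b<g(x)$. By lower semicontinuity, $g\ge b$ on a ball $D$ around $x$. Apply Lemma 1 with $\tau$ the inclusion and $\varphi\equiv b$. The resulting $a$ is bounded below on $D$, so (2) gives $w$ with $b\le w(x)-g^*(w)$. Together with (1), this proves
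$$g(x)=\sup_{w\in X^*}\{w(x)-g^*(w)\}.\tag{3}$$

By (3) there is $w_0$ with $g^*(w_0)<\infty$. Choose $R>0$ such that $g^*(w)\ge g^*(w_0)+1$ whenever $\|w-w_0\|=R$. Convexity of $g^*$ along rays from $w_0$ gives
$$g^*(w)\ge g^*(w_0)+\|w-w_0\|/R\qquad\text{for }\|w-w_0\|\ge R.$$
Also $g^*\ge-g(0)$ everywhere. Hence there is a constant $C$ with $g^*(w)\ge\|w\|/R-C$ for all $w$. By (3), $g(x)\le C$ for $\|x\|\le1/R$.

Finally, let $x\in X$, $0<t<1/2$ and $\|h\|\le t/R$. Since $x+h=(1-2t)x+t(2x)+t(h/t)$,
$$g(x+h)\le(1-2t)\,g(x)+t\,g(2x)+tC.$$
The right side tends to $g(x)$ as $t\to0$. So $g$ is upper semicontinuous, and hence continuous. ∎

## 4. Proof of the theorem

By Lemma 2, $g_\pm$ are continuous. Let $D=\{f>-\infty\}$, a nonempty convex set. For $y\in Y$ and $\mu\in K$, put
$$H(y,\mu)=f(\mu)-g_-(\tau_-\mu)+y(\tau_+\mu)-g_+^*(y).$$
Each of $F$, $G_{y,z}$ and $H(y,\cdot)$ is upper semicontinuous on the compact space $K$, finite on $D$, and $-\infty$ elsewhere. So each has a finite maximum, and its maximizers form a nonempty compact subset of $D$. Upper semicontinuity of $F$ also gives $E_F=M_F$.

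For $\mu\in D$, $y\in Y$ and $z\in X_-^*$, the definitions give two identities:
$$F(\mu)-H(y,\mu)=\big[g_+(\tau_+\mu)+g_+^*(y)-y(\tau_+\mu)\big],\tag{4}$$
$$P(y,z)-H(y,\mu)=\big[\max_K G_{y,z}-G_{y,z}(\mu)\big]+\big[g_-(\tau_-\mu)+g_-^*(z)-z(\tau_-\mu)\big].\tag{5}$$
In view of (1), all three brackets are nonnegative. We now maximize $H$ in each variable.

**Maximizing over $y$.** Fix $\mu\in D$. Apply (2) to $g_+$ and $\tau_+$ on the one-point set $\{\mu\}$, with $\varphi(\mu)=g_+(\tau_+\mu)$. This gives $y\in Y$ for which the bracket in (4) vanishes. Hence, by (1),
$$\max_Y H(\cdot,\mu)=F(\mu),\qquad\operatorname*{argmax}_Y H(\cdot,\mu)=\partial g_+(\tau_+\mu)\neq\emptyset.\tag{6}$$

**Maximizing over $\mu$.** Fix $y\in Y$ and let $m=\max_KH(y,\cdot)$. By (5), $P(y,z)\ge m$ for all $z$. The concave function
$$\varphi=f+y\circ\tau_+-g_+^*(y)-m$$
satisfies $\varphi\le g_-\circ\tau_-$ on $D$. So (2) gives $z\in X_-^*$ with $\varphi\le z\circ\tau_--g_-^*(z)$ on $D$, which says that $P(y,z)\le m$. Thus $P(y,\cdot)$ attains its minimum, and the minimum is $m$.

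Now take any $z\in M^\flat(y)$. The left side of (5) vanishes exactly when $\mu$ maximizes $H(y,\cdot)$. The right side vanishes exactly when both brackets do, that is, when $\mu\in E^{\rm sc}(y,z)$. Hence
$$\max_KH(y,\cdot)=P^\flat(y),\qquad\operatorname*{argmax}_KH(y,\cdot)=E^{\rm sc}(y,z).\tag{7}$$
So $E^{\rm sc}(y,z)$ is nonempty, compact and independent of $z\in M^\flat(y)$. It is convex because $H(y,\cdot)$ is concave.

**Comparing the two orders.** By (6), $H$ attains its maximum on $Y\times D$, with value $\max F$. By (7), this value is also $\max P^\flat$. This proves (i). Moreover, (6) and (7) give two descriptions of the pairs $(y,\nu)$ that maximize $H$:
$$\nu\in M_F\ \text{ and }\ y\in\partial g_+(\tau_+\nu)\quad\Longleftrightarrow\quad y\in M^\flat\ \text{ and }\ \nu\in E^{\rm sc}(y).\tag{8}$$

The implication from right to left completes (ii). Since $\partial g_+(\tau_+\nu)\ne\emptyset$, (8) also gives the union formula in (iii). If $g_+$ is Gateaux differentiable, then $\partial g_+(\tau_+\nu)$ is a single point. So $\nu$ determines $y$, and the union is disjoint.

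Under the hypotheses of (iv), each $\nu\in M_F$ is, by (iii), the unique maximizer of an affine function $G_{y,z}$. If $\nu=t\nu_1+(1-t)\nu_2$ with $0<t<1$ and $\nu_1,\nu_2\in K$, then $\nu_1$ and $\nu_2$ are also maximizers. So both equal $\nu$, and $\nu$ is extreme. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

### 5.1 The hypothesis (C)

If $g$ is continuous, then $g\le C$ on some ball of radius $r>0$ around $0$, so $g^*(w)\ge r\|w\|-C$. With Lemma 2, this shows that (C) is *equivalent* to continuity of $g_\pm$. In particular, it is automatic in finite dimensions.

It cannot simply be dropped. Let $X_+=\ell^1$ with the incomplete norm $\sup_n|x_n|/n$, and let
$$K=\Big\{x:x_n\ge0,\ \sum_n x_n\le1\Big\}.$$
On $K$ the norm topology is that of coordinatewise convergence, so $K$ is compact. Let $\tau_+$ be the inclusion, $f=0$, $g_-=0$ and $g_+(x)=\sum_n|x_n|$. Then $g_+$ is finite, convex and lower semicontinuous. The unit vectors satisfy $F(e_n)=1=\max F$ and $e_n\to0$, while $F(0)=0$. Thus $E_F\ne M_F$.

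### 5.2 The dual optimizers are compact

In [1], compactness of the dual optimizers (Proposition 3.7) is an input to the main theorem. Here it is a consequence. Give $X_\pm^*$ the weak\* topology.

**Corollary.** *The sets $M^\flat$ and $M^\flat(y)$, $y\in Y$, are nonempty, compact and uniformly norm-bounded. Each $M^\flat(y)$ is convex.*

*Proof.* They are nonempty by (i). Put
$$\Gamma_\pm=\{(w,\mu)\in X_\pm^*\times K:\ w\in\partial g_\pm(\tau_\pm\mu)\}.$$
Since $g_\pm$ is continuous and $\tau_\pm(K)$ is compact, there are $\delta,L>0$ with $|g_\pm|\le L$ within distance $\delta$ of $\tau_\pm(K)$. The subgradient inequality then gives $\|w\|\le2L/\delta$ on $\Gamma_\pm$. For $w$ in this ball, the map $(w,\mu)\mapsto w(\tau_\pm\mu)$ is jointly continuous. So $\Gamma_\pm$ is closed, and hence compact by the Banach–Alaoglu theorem.

By (8), $M^\flat$ is the projection of the compact set $\Gamma_+\cap(X_+^*\times M_F)$. By (ii), $M^\flat(y)$ lies in the projection of $\Gamma_-$. It is closed and convex, being a sublevel set of $P(y,\cdot)$, which is a supremum of weak\*-continuous affine functions. ∎

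### 5.3 Nonlinear thermodynamic formalism

The main application in [1], Theorem 2.17, is the special case in which $K$ is the weak\*-compact set of shift-invariant probability measures, $f$ is the entropy, and $\tau_\pm(\mu)=\theta_\pm(\mu_S)$ in the notation of that paper. The entropy is defined there as an infimum of continuous affine functions, so it is concave and upper semicontinuous. Condition TF1 makes $\tau_\pm$ affine and sequentially continuous, hence continuous on the metrizable space $K$. Conditions TF2 and TF3 imply (C). Our theorem therefore recovers that result and extends it to arbitrary continuous convex $g_\pm$, with the outer maximum taken over $Y$.
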